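# Wavepackets along curved domain walls as a regular perturbation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal proved that explicit wavepackets describe propagation along a curved domain wall to every order in the semiclassical parameter $\varepsilon$. We give a short proof. Rescaling by $\sqrt\varepsilon$ the part of the amplitude orthogonal to the transverse mode turns the WKB hierarchy into a regular perturbation of one solvable equation. A single recursive inequality then gives the error estimate, for the same packets and with a slightly better bound. We also obtain arbitrary localized data from one geometric series, and treat the Dirac and Klein–Gordon equations by a common argument.

## 1. Introduction

A domain wall $\kappa$ confines waves near the curve $\Gamma=\kappa^{-1}(0)\subset\mathbb R^2$. Bal's main theorem [1, Theorem 2.5] says that, on each transverse mode, explicit wavepackets approximate true solutions for $|t|\le T$ to any order in $\sqrt\varepsilon\langle T\rangle$. His Theorem 2.6 extends this to arbitrary localized data. His Sections 3 and 4 apply both results to Dirac and Klein–Gordon operators.

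The non-dispersive Dirac mode was treated earlier in [2,3]. Drouot [4] obtained leading-order asymptotics for general Dirac symbols, and Vacelet [7] described the two-scale Wigner measures. These results do not contain Bal's theorem, and the only proof of it I know is the original one.

That proof, like those in [2,3] and the recent [5], solves a hierarchy whose leading operator is not invertible. Each term splits into two parts. One part is left free and is fixed at the next order by a solvability condition. The two interlaced sequences are estimated together, with separate first and last steps.

**What is new.**

1. *The main theorem* (Sections 2–3). One substitution makes the leading equation solvable for every right-hand side. There remain one sequence and one recursive inequality, with no solvability conditions.
2. *Arbitrary data* (Section 4). A geometric series replaces the repeated Fourier re-expansion of the initial error.
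3. *The two models* (Section 5). They are treated together. A commutation argument replaces the computation of Hermite integrals and the explicit solution of the transport equation.

The substitution is borrowed from the micro–macro decomposition $f=\rho+\varepsilon g$ of kinetic theory [6], and is related to shearing transformations [8]. The ansatz, norms, final energy step, Vandermonde system and transverse normal form are Bal's. He also uses symmetry and parity in the transport equation.

One index in [1] needs care. The theorem there is printed with one unit of regularity less than the residual estimate from which it is deduced. Theorem 1 uses the index of that estimate. The appendix proves the printed endpoint under a condition satisfied by both of Bal's energies, and shows that it fails for an arbitrary energy functional.

## 2. Setting and main theorem

Put $h=\sqrt\varepsilon\in(0,1]$, $D=-i\partial$ and $\tau=\langle T\rangle=(1+T^2)^{1/2}$. Constants never depend on $h$ or $T$.

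Let $L$ be a semiclassical differential operator of order $q$, acting on $\mathbb C^l$-valued functions on $\mathbb R_t\times\mathbb R^2$. Let $\Phi(x,y)$, with $x\in\mathbb R$ and $|y|\le2\eta$, be normal coordinates on a tube around $\Gamma$, with bounded Jacobian. Put $\iota=0$ if $\Gamma$ is open. Put $\iota=1$ if $\Gamma$ is closed, in which case $\Phi$ is periodic in $x$.

Fix a branch, with real phase
$$G=A(x,\xi)-tB(\xi),\qquad \xi\in\Xi\subset\mathbb R,$$
where $B$ is Lipschitz. Let $\chi\in C_c^\infty$ equal $1$ on $[-\eta,\eta]$ and vanish outside $[-2\eta,2\eta]$. For an amplitude $\psi(t,x,\xi,z)$ define
$$(I_0\psi)(t,\mathbf x)=\frac1h\sum_{\Phi(x,y)=\mathbf x}\int_\Xi e^{iG(t,x,\xi)/h}\,\psi(t,x,\xi,y/h)\,d\xi,\qquad I\psi=I_0\big(\chi(hz)\psi\big).$$
Differentiating under the integral defines a differential operator $P$ in $(t,x,z)$, assumed as in [1] to have the form
$$LI\psi=h^qI_0P\psi,\qquad P=P_0+hP_1+h^2P_2. \tag{1}$$
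Here $P_0$ differentiates only in $z$, and only $P_2$ depends on $h$.

For $p=(p_1,p_2)\in\mathbb N^2$, the space $\mathbb S_p$ has the norm
$$\|\psi\|_p=\sup_{|t|\le T}\sum_{|k|\le p_2}\big\|(z-\partial_z)^{p_1+k_1}D_x^{k_2}D_t^{k_3}\langle\xi\rangle^{k_4}\psi\big\|_{L^2_{x,\xi,z}}.$$
These norms increase with $p$. We use the following parts of Bal's hypotheses (i)–(vi), for all $p$.

**(H1) Transverse mode** (his (ii), (iii)). There is a unit vector $\phi(x,\xi,\cdot)\in L^2_z$ with $P_0\phi=0$. The projection $\Pi g=(\phi,g)_z\phi$ is bounded on $\mathbb S_p$. With $\Pi^\perp=1-\Pi$, there is an operator $R$, acting at fixed $(t,x,\xi)$, such that
$$P_0R=\Pi^\perp,\qquad \Pi R=0,\qquad \|Rg\|_p\le C\|g\|_{p+(0,q_2)}$$
for a fixed integer $q_2\ge0$. Boundedness of $\Pi$ is the form in which [1] uses the regularity of $\phi$.

**(H2) Coefficients** (his (v)). For $k=1,2$, we have $\|P_kg\|_p\le C\|g\|_{p+(k,q)}$.

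**(H3) Transport** (his (iv)). Given $g$ and a time-independent $b=\Pi b$, the problem
$$\Pi P_1(f\phi)=\Pi g,\qquad f\phi|_{t=0}=b$$
has a unique solution, and $\|f\phi\|_p\le C(\|b\|_p+\tau\|g\|_p)$. If $b$ and $g$ are supported in an $x$-interval, then $f$ is supported within distance $CT$ of it.

**(H4) Energy** (his (vi)). The equation $Lw=g$ with zero Cauchy data has a unique solution. Its energy norm $E=\sqrt{\mathcal E}$ satisfies
$$E[w](t)\le Ch^{-s}\Big|\int_0^t\|g(t')\|_{L^2}\,dt'\Big|.$$

Bal takes $s=2q-1$. We leave $s$ free because the energy identities of the two models give $s=q+1$.

**Theorem 1.** *Assume (H1)–(H4). Let $J\ge1$ and $p_J=(2J+1,(2q+q_2)J)$. Let $b=\hat f(x,\xi)\phi$ be supported in a fixed bounded $x$-interval. Let $\psi^J$ be Bal's amplitude of order $J$, given by (8) below, and put $u^J=I\psi^J$. Then*
$$\|P\psi^J\|_p\le Ch^{J+1}\tau^{J-1}\|b\|_{p+p_J}. \tag{2}$$
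*If $Lu=0$ and $u$ has the same Cauchy data as $u^J$, then for $|t|\le T$,*
$$E[u-u^J](t)\le Ch^{q+1-s}\,h^{-1/2}\,\tau^{\iota/2}(h\tau)^J\,\|b\|_{p_J+(0,1)}. \tag{3}$$

Bal's bound is
$$E[u-u^J](t)\le Ch^{2-2q}\,h^{-1/2}\,\tau^{\iota}(h\tau)^J\,\|b\|_p. \tag{B}$$
With his value of $s$, (3) improves (B) by the factor $h^q\tau^{-\iota/2}$. With $s=q+1$, it still implies (B).

## 3. Proof of Theorem 1

**Step 1: rescale.** Substitute $\psi=\Lambda a$, where $\Lambda=\Pi+h\Pi^\perp$. Since $P_0\Pi=0$,
$$P\Lambda=h\,(M_0+hM_1+h^2M_2), \tag{4}$$
where
$$M_0=P_0+P_1\Pi,\qquad M_1=P_1\Pi^\perp+P_2\Pi,\qquad M_2=P_2\Pi^\perp.$$

**Step 2: solve the leading equation.** Given any $g$ and $b=\Pi b$, take $f$ from (H3) and set
$$a=Z(g,b):=f\phi+R\big(g-P_1(f\phi)\big).$$
Then $\Pi a=f\phi$ and $P_0a=g-P_1(f\phi)$. Hence
$$M_0a=g,\qquad \Pi a|_{t=0}=b.$$
Write $N_p=\|b\|_p+\tau\|g\|_p$ and $d=(2,2q+q_2)$. By (H1)–(H3),
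$$\|\Pi a\|_p\le CN_p,\qquad \|\Pi^\perp a\|_p\le CN_{p+(1,q+q_2)}, \tag{5}$$
and therefore
$$\|M_1a\|_p\le CN_{p+d},\qquad \|M_2a\|_p\le CN_{p+d+(1,0)}. \tag{6}$$

**Step 3: expand.** Form the ordinary perturbation series of (4). With $a_{-1}=0$ and $a_0=Z(0,b)$, set
$$g_j=-M_1a_{j-1}-M_2a_{j-2},\qquad a_j=Z(g_j,0)\qquad(j\ge1), \tag{7}$$
$$\psi^J=\Lambda\sum_{j=0}^{J-1}h^ja_j. \tag{8}$$
Applying (4), all lower powers of $h$ cancel:
$$P\psi^J=h^{J+1}(-g_J+hM_2a_{J-1}). \tag{9}$$

Let $N^{-1}_p=0$, $N^0_p=\|b\|_p$, and $N^j_p=\tau\|g_j\|_p$ for $j\ge1$. By (6),
$$N^j_p\le C\tau\big(N^{j-1}_{p+d}+N^{j-2}_{p+2d}\big),\qquad\text{so}\qquad N^j_p\le C\tau^j\|b\|_{p+jd}. \tag{10}$$
Since $p_J=Jd+(1,0)$, equations (6), (9) and (10) give (2).

**Step 4: apply the energy estimate.** By (H3), the amplitude $g=P\psi^J$ is supported in an $x$-interval of length $O(\tau)$. The sum defining $I_0g$ thus has $O(\tau^\iota)$ terms. Use Cauchy–Schwarz in this sum, Minkowski's inequality in $\xi$, and $dy=h\,dz$:
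$$\|I_0g(t)\|_{L^2}\le Ch^{-1/2}\tau^{\iota/2}\int_\Xi\|g(t,\cdot,\xi,\cdot)\|_{L^2_{x,z}}d\xi\le Ch^{-1/2}\tau^{\iota/2}\|g\|_{(0,1)}. \tag{11}$$
The last step uses $\langle\xi\rangle^{-1}\in L^2$. The function $u-u^J$ has zero Cauchy data and satisfies $L(u-u^J)=-h^qI_0g$. Now (H4), (11) and (2) give (3). ∎

**Identification with Bal's amplitude.** Write $\Pi a_j=f_j\phi$ and $\Pi^\perp a_j=\tilde\psi_{j+1}$. Put $\psi_j=f_j\phi+\tilde\psi_j$, with $\tilde\psi_0=\psi_{-1}=0$. Then (7) reads
$$\Pi P_1(f_j\phi)=-\Pi(P_1\tilde\psi_j+P_2\psi_{j-1}),\qquad \tilde\psi_{j+1}=-R(P_1\psi_j+P_2\psi_{j-1}),$$
with $f_0|_{t=0}=\hat f$ and $f_j|_{t=0}=0$ for $j\ge1$. These are the definitions in [1], and (8) is his sum $\sum_{j\le J}h^j\psi_j$ with his convention $f_J=0$.

## 4. Arbitrary localized data

We now use all branches, labelled $m=(r,\ell)$ with $r\in\mathbb N$ and $1\le\ell\le q$.

Call a linear map $K$ *tame* if for every $p$ there are $p',N,C$ with
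$$\|Kg\|_p\le C(1+r)^N\|g\|_{p'}.$$
The *tame form* of (H1)–(H3) allows such a factor and such a change of index in each estimate. Section 3 composes finitely many of these estimates. Under the tame form, its conclusions therefore hold with $(1+r)^N\|b\|_{p'}$ on the right.

We need two further hypotheses.

**(H5) Energy of nonzero data.** The quantity $E[w](t)$ is a seminorm of the Cauchy data at time $t$. The Cauchy problem for $Lu=0$ is uniquely solvable, with $E[u](t)\le CE[u](0)$. If $(hD_t)^jw(t)=IF_j(t)$ for $j<q$, with $F_j$ supported in an $x$-interval of length $O(\tau)$, then
$$E[w](t)\le Ch^{-1/2}\tau^{\iota/2}\sum_{j<q}\|F_j\|_{(0,q-j)}.$$

**(H6) Completeness** (Bal's (vii), (viii)). All branches share $A$ and $\Xi$. The vectors $\phi_{r\ell}=\phi_r$ form an orthonormal basis of $L^2_z$. For all $N,p$ there is $p'$ with
$$\sum_r(1+r)^N\|\Pi_rF\|_p\le C\|F\|_{p'}.$$
The matrices $\mathsf V_r=((-B_{r\ell})^j)_{0\le j<q,\,1\le\ell\le q}$ and their inverses are polynomially bounded in $(r,\xi)$.

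The proof in [1] uses three things that its hypotheses do not list: the energy of nonzero data, a single change of variables for all branches, and rapid convergence of the mode expansion. They are explicit in (H5)–(H6), and Section 5 verifies them.

Bal's data are $h^{-1}\int e^{ik(x-x_0)/h}\hat\Psi_j(k,y/h)\,dk$, localized to the tube and supported near $x_0$. His substitution $k=A(x,\xi)/(x-x_0)$ writes them as $IF_j(0)$, with
$$F_j=\chi_0(x)\,|\partial_\xi k|\,\hat\Psi_j(k(x,\xi),z)$$
for a cutoff $\chi_0$. We allow general $F_j$.

**Theorem 2.** *Assume the tame form of (H1)–(H3), and (H4)–(H6). Let $Lu=0$ with $(hD_t)^ju(0)=IF_j(0)$ for $j<q$, where the $F_j(x,\xi,z)$ are supported in a fixed bounded $x$-interval. For each $J\ge1$ there is $p$ such that, if all $F_j\in\mathbb S_p$, suitable $h$-dependent data $b_m$ give packets $u_m^J$ with*
$$E\Big[u-\sum_mu_m^J\Big](t)\le C(1+h^{q+1-s})\,h^{-1/2}\tau^{\iota/2}(h\tau)^J\sum_j\|F_j\|_p,\qquad |t|\le T.$$

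**Proof.** Give families $\mathbf b=(b_m)$ the norms $\sum_m(1+r)^N\|b_m\|_p$. The Cauchy data of $\sum_mu_m^J$ have amplitudes
$$(\mathcal D\mathbf b)_j=\sum_m(hD_t-B_m)^j\psi_m^J\big|_{t=0}.$$
Apply (5), (8) and (10) with $T=1$. They give $\mathcal D=\mathcal D_0+h\mathcal D'$, where $\mathcal D'$ is tame and
$$(\mathcal D_0\mathbf b)_j=\sum_m(-B_m)^jb_m.$$
By (H6), $\mathcal D_0$ has the tame right inverse
$$(\mathcal GF)_{r\ell}=\sum_j(\mathsf V_r^{-1})_{\ell j}\Pi_rF_j.$$
Take
$$\mathbf b=\mathcal G\sum_{k<J}(-h\mathcal D'\mathcal G)^kF,\qquad\text{so that}\qquad F-\mathcal D\mathbf b=(-h\mathcal D'\mathcal G)^JF.$$
All supports stay in a fixed bounded interval by (H3).

Let $\tilde u$ be the exact solution with the Cauchy data of $\sum_mu_m^J$. By (H5),
$$E[u-\tilde u](t)\le Ch^{J-1/2}\tau^{\iota/2}\sum_j\|F_j\|_p.$$
To bound $E[\tilde u-\sum_mu_m^J]$, sum the tame form of (2) over $m$ and apply Step 4. ∎

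## 5. The Dirac and Klein–Gordon equations

Let $\sigma_j$ be the Pauli matrices, and consider
$$L_D=\varepsilon D_t+\varepsilon(S_1D_x+S_2D_y+S_0)+\kappa\sigma_3,$$
$$L_{KG}=-c^{-2}(\varepsilon D_t)^2+\mathcal H,\qquad \mathcal H=\varepsilon^2\mu^{-1}D\cdot\mu\gamma D+\kappa^2-\varepsilon V.$$

- For Dirac ($q=1$), $S_i=\gamma_{i1}\sigma_1+\gamma_{i2}\sigma_2$ for $i=1,2$, and $S_0\in\mathbb C\sigma_1+\mathbb C\sigma_2$. The operator is symmetric for a density $\mu$.
- For Klein–Gordon ($q=2$), $\gamma$ is symmetric positive definite and $\mathcal H\ge0$.

The coefficients $\gamma,\kappa,V,c,\mu$ are real. All coefficients and the curvature of $\Gamma$ are bounded with all derivatives. The functions $c$, $\mu$, $\det\gamma$ and $|\nabla\kappa|\big|_\Gamma$ have positive lower bounds.

Both forms are preserved by passing to normal coordinates. The Dirac form is also preserved by conjugation with $e^{i\vartheta(x)\sigma_3}$. After such a conjugation of amplitudes, we may write on $y=0$
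$$S_1=\alpha\sigma_1+\beta\lambda\sigma_2,\qquad S_2=\lambda\sigma_2.$$
For Klein–Gordon we write $\gamma_{11}=\alpha^2+\beta^2\lambda^2$, $\gamma_{12}=\beta\lambda^2$ and $\gamma_{22}=\lambda^2$. In both cases $\alpha$, $\lambda$ and $\rho=\partial_y\kappa(x,0)$ have positive lower bounds.

Put $\nu=\lambda\rho$. For Klein–Gordon, assume as in [1] that $W=\nu-V\ge0$ on $y=0$. For Dirac, put $c=1$ and $W=0$.

A branch is specified by $n\in\mathbb N$ and the sign of $B$, through
$$B^2=c^2(\alpha^2\zeta^2+2n\nu+W),\qquad \zeta(x_0,\xi)=\xi,\qquad A=\int_{x_0}^x\zeta. \tag{12}$$
For Dirac with $n=0$, only $B=-\alpha\zeta$ is allowed. We enumerate the branches so that $1+r\simeq1+n$. There are two cases without turning points:

- **(a)** $\zeta$ is real and $|\zeta|\ge\delta>0$ on $\mathbb R\times\Xi$.
- **(b)** The operator is Dirac, $\Xi=\mathbb R$, and either $n=0$ or $\nu$ is constant. Then $\alpha\zeta=\alpha(x_0)\xi$.

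**Proposition 3.** *In cases (a) and (b), the tame form of (H1)–(H3) holds, as do (H4) with $s=q+1$ and (H5). If $c^2\nu$ and $c^2W$ are constant, then (H6) holds, with $\Xi=\mathbb R$ for Dirac and $\Xi=\{|\xi|>\delta\}$ for Klein–Gordon.*

For both models the error is therefore
$$O\big(\varepsilon^{-1/4}\langle T\rangle^{\iota/2}(\sqrt\varepsilon\langle T\rangle)^J\big)$$
for data in some $\mathbb S_{p(J)}$. We do not compute this index.

**Proof.** *Energy.* Take $E=\|w\|_\mu$ for Dirac, and
$$E^2=\|c^{-1}h\partial_tw\|_\mu^2+h^{-2}(\mathcal Hw,w)_\mu$$
for Klein–Gordon. These are standard well-posed hyperbolic equations. Integration by parts gives $|\frac d{dt}E^2|\le Ch^{-q-1}\|Lw\|E$, which yields (H4) and conservation of energy.

For Dirac, the bound in (H5) is (11). For Klein–Gordon,
$$E\le C\big(\|hD_tw\|+\|h\nabla w\|+\|\kappa w/h\|+\|w\|\big).$$
On amplitudes, $h\nabla$ and $\kappa/h$ act as bounded combinations of $\zeta+hD_x$, $D_z$, $z$ and $1$. Since $|\zeta|\le C\langle\xi\rangle$ for a fixed $A$, (11) again gives (H5).

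*Coefficients.* Call a function of $(x,\xi,n)$ *moderate* if it and each of its $x$-derivatives are polynomially bounded in $(\xi,n)$. By (12), $B$ and $\zeta$ are moderate. In case (a), so are $1/B$ and $1/\zeta$.

We obtain $P$ from $h^{-q}L\chi$ by the substitutions
$$\varepsilon D_t\to h(hD_t-B),\qquad \varepsilon D_x\to h(\zeta+hD_x),\qquad \varepsilon D_y\to hD_z,\qquad y\to hz.$$
Since $\kappa(x,0)=0$, its coefficients are polynomials in $(h,z,B,\zeta,\partial_x\zeta)$ multiplied by $C_b^\infty$ functions of $(x,hz)$. Taylor's formula in $h$ gives (1), with $P_1$ and $P_2$ tame.

*Transverse mode.* Define the unitary map
$$U\varphi(z)=e^{-i\beta\zeta z}(\rho/\lambda)^{1/4}\varphi\big(\sqrt{\rho/\lambda}\,z\big).$$
Conjugation by $U^{\pm1}$ changes each of $z,D_z,D_x$ by a polynomial in $(z,D_z)$ with moderate coefficients. Hence $U^{\pm1}$ are tame.

Let $\mathcal N=\frac12(D_z^2+z^2-1)$ for Klein–Gordon, and $\mathcal N=\frac12(D_z^2+z^2+\sigma_1)$ for Dirac. Both have spectrum $\mathbb N$. Let $\pi_n$ project onto $\ker(\mathcal N-n)$, and put
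$$Q=(2\nu)^{-1}(\mathcal N-n)^{-1}(1-\pi_n).$$
Both $\pi_n$ and $Q$ are tame, because $\|(z-\partial_z)^k\varphi\|\simeq\|(1+\mathcal N)^{k/2}\varphi\|$. Let $\varphi_n$ denote the Hermite functions.

For Klein–Gordon, (12) gives $U^{-1}P_0U=2\nu(\mathcal N-n)$. Take $\phi=U\varphi_n$ and $R=UQU^{-1}$.

For Dirac, $U^{-1}P_0U=H-B$, where
$$H=\alpha\zeta\sigma_1+\sqrt\nu\,(D_z\sigma_2+z\sigma_3),\qquad H^2-B^2=2\nu(\mathcal N-n).$$
Let $e_\pm=(1,\pm1)^T/\sqrt2$. If $n=0$, take $U^{-1}\phi=\varphi_0e_-$. If $n\ge1$, take the normalization of
$$\sqrt{2n\nu}\,\varphi_{n-1}e_++(B-\alpha\zeta)\varphi_ne_-,$$
a vector of norm at least $\sqrt{2\nu}$. For $n\ge1$, the range of $\pi_n$ is two-dimensional, and there $H$ has the eigenvalues $\pm B$, with $B^2\ge2\nu$. So we may take
$$U^{-1}RU=(H+B)Q+(4B^2)^{-1}(H-B)\pi_n,$$
omitting the last term if $n=0$.

In both models, these formulas show that $R$, $f\mapsto f\phi$ and $g\mapsto(\phi,g)_z$ are tame. This proves (H1).

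*Transport.* Reading off the coefficients of $D_t$ and $D_x$ in $P_1$ gives
$$(\phi,P_1(f\phi))_z=\omega(D_t+X)f,\qquad X=vD_x+v_0,$$
with $v,v_0$ moderate.

For Klein–Gordon, $\omega=2B/c^2$ and $v=c^2\alpha^2\zeta/B$, since $(\varphi_n,D_z\varphi_n)=0$.

For Dirac, $\omega=1$ and $v=\alpha\mathsf j$ with $\mathsf j=(\phi,\sigma_1\phi)_z$, since $U^{-1}\phi$ is real. Here $\mathsf j=-1$ if $n=0$. Otherwise $\mathsf j=\alpha\zeta/B$, because $H\sigma_1+\sigma_1H=2\alpha\zeta$.

In all cases $v$ is real and $|v|\le c\alpha$. Characteristics give existence, uniqueness and finite speed of propagation.

Where $\chi(hz)=1$, the operator $\mu(x,hz)P$ is formally symmetric. So is its first Taylor coefficient in $h$, namely $\mu P_1+z(\partial_y\mu)P_0$. The second term annihilates $f\phi$. Hence $X$ is symmetric on $L^2(\mu c^{-2}dx)$.

Since $X$ commutes with $D_t+X$, the energy estimate in that space gives
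$$\|X^kf(t)\|\le\|X^kf(0)\|+\Big|\int_0^t\|X^k(D_t+X)f\|\,dt'\Big|. \tag{13}$$
In case (a), $D_x=v^{-1}(X-v_0)$ with $1/v$ and $1/\omega$ moderate. Thus (13) controls all $x$-derivatives, and the equation then controls the $t$-derivatives. Taking weighted $L^2$ norms in $\xi$ gives the tame form of (H3).

In case (b), $\mathsf j$ is independent of $x$ but may vanish. We show that it divides $X$. Symmetry gives
$$\operatorname{Im}v_0=-\mathsf j\,\partial_x(\mu\alpha)/(2\mu).$$
For the real part, note that $e^{i\beta\zeta z}\phi$ is real and is an eigenvector of the reflection $\varphi(z)\mapsto\sigma_1\varphi(-z)$. The operator $e^{i\beta\zeta z}(P_1-D_t-S_0)e^{-i\beta\zeta z}$ is a real combination of
$$\sigma_1D_x,\ \ \sigma_1zD_z,\ \ \sigma_2z\qquad\text{and}\qquad \sigma_2D_x,\ \ \sigma_2zD_z,\ \ \sigma_1z,\ \ \sigma_3z^2.$$
The first three are purely imaginary, and the last four anticommute with the reflection. Therefore
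$$\operatorname{Re}v_0=\operatorname{Re}(\phi,S_0\phi)_z=\tfrac12\,\mathsf j\operatorname{Re}\operatorname{tr}(\sigma_1S_0).$$
So $X=\mathsf jX'$ with $X'=\alpha D_x+\theta(x)$ and $\theta\in C_b^\infty$. Estimate (13) holds with $(X')^k$ in place of $X^k$, and (H3) follows as before.

*Completeness.* If $c^2\nu$ and $c^2W$ are constant, then $c\alpha\zeta=(c\alpha)(x_0)\xi$. Thus $A$ and $U$ do not depend on the branch. The modes above form an orthonormal basis because the Hermite functions do. Rapid convergence follows from the tameness of $\Pi_r$ and the identity
$$(1+n)^k\Pi_r=\Pi_rU(1+\mathcal N)^kU^{-1},$$
valid for every $k$. Finally, $\mathsf V_r=1$ for Dirac, while $|\det\mathsf V_r|=2|B|$ is bounded below for Klein–Gordon. ∎

## Appendix. The printed regularity endpoint

Bal states (B) for $p\ge p_J$. The estimate of $\langle\xi\rangle\mathrm r_J$ from which he deduces it, displayed just before his Lemma 2.4, uses $p_J+(0,1)$, as does (3). The following settles the remaining case.

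**Proposition 4.** *Assume (H1)–(H4) with $s=2q-1$, and let $p=p_J$.*

1. *Estimate (B) holds for the packet with amplitude $\psi_<=\mathbf 1_{|\xi|\le h^{-2q}}\,\psi^J$.*
2. *If (H5) holds, then (B) holds for $u^J$ itself.*
3. *Without a condition such as (H5), it can fail for $u^J$.*

**Proof.** (1) The cutoff commutes with $P$. For $g=P\psi_<$, Cauchy–Schwarz bounds the integral in (11) by $\sqrt2\,h^{-q}\|P\psi^J\|_{(0,0)}$. Step 4 then gives (B).

(2) Put $\psi_>=\psi^J-\psi_<$. On its support, each spare power of $\langle\xi\rangle$ gains a factor $h$. By (5) and (10), relative to the norm $\|\cdot\|_{(0,q)}$, the term $\Pi a_j$ has at least $J-j$ spare powers, and $\Pi^\perp a_j$ has at least $J-j-1$. Hence
$$\|\psi_>\|_{(0,q)}\le Ch^J\tau^{J-1}\|b\|_{p_J}.$$
Apply (H5) with $F_j=(hD_t-B)^j\psi_>$, using $|B|\le C\langle\xi\rangle$. Both $I\psi_>$ and the exact solution with its Cauchy data have energy norm at most $Ch^{-1/2}\tau^{\iota/2}(h\tau)^J\|b\|_{p_J}$. Add this to part (1).

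(3) On a straight tube take
$$L=\varepsilon D_t+\varepsilon(1+y)\sigma_1D_x+\varepsilon\sigma_2D_y+y\sigma_3,\qquad G=\xi(x+t),\qquad \phi=\varphi_0e_-.$$
Here $U=1$ and the transport operator is $D_t-D_x$. The formulas of Section 5 give (H1)–(H3) with $q=q_2=1$. The functional $E[w](t)=h^{-1}\big|\int_0^t\|Lw\|\,dt'\big|$ satisfies (H4) with $s=1$.

For $J=1$, formula (8) gives
$$\psi^1=\hat f(x+t,\xi)\,\varphi_0(z)\big[(1-h\xi^2z)e_-+\tfrac12h\xi e_+\big].$$
Fix $h$, and take $\hat f=\chi(x)e^{i(N-\xi)x/h}\mathbf 1_{[N,2N]}(\xi)$. Then $\|b\|_{(3,3)}=O(N^{7/2})$, while
$$u^1=h^{-1}\chi(y)\varphi_0(y/h)\chi(x+t)e^{iN(x+t)/h}\big[(N-\tfrac73N^3y)e_-+\tfrac34hN^2e_+\big].$$
The first two terms of $L$ multiply the $e_-$ component by $-hNy$ to leading order. All other contributions to $Lu^1$ are $O(N^3)$. So $E[u-u^1](t)$ is of order $N^4$ for $t\ne0$, and (B) fails as $N\to\infty$. ∎
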